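# Cyclic Powers and the Toral Rank of Spaces with Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin's toral rank conjecture predicts that a space with an almost free action of an $r$-torus has total rational Betti number at least $2^r$. We prove a lower bound of the form $\exp(c\,r^{2/3})$ for actions that carry weights, such as algebraic actions on smooth varieties. The bound holds when the characteristic classes of the action die in degrees comparable to the first odd degree of the cohomology. For a smooth variety of dimension $n$ with no odd cohomology below degree $g$, we obtain the bound $\frac12\exp\big(\frac r4(g/n)^{1/3}\big)$. A similar estimate holds for graded free complexes with finite length homology. The proofs combine traces of long cyclic permutations with an estimate of harmonic measure. The conjecture itself is not settled here.

## 1. Introduction

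Let the torus $T=(S^1)^r$, $r\geq1$, act almost freely on a connected finite complex $X$. Halperin [Ha] conjectured that

$$N:=\dim H^*(X;\mathbb Q)\ \geq\ 2^r. \tag{1.1}$$

Equality holds for a product of $r$ odd spheres.

The published bounds valid for every action are linear in $r$. Allday and Puppe [AP] proved $N\geq 2r$, and $N\geq 2r+2$ for $r\geq3$. Amann [Am] raised this to $2(r+\lfloor r/3\rfloor)$. Zoller [Zo] used Boij–Söderberg theory to obtain bounds that also involve individual Betti numbers.

Much more is known in two neighbouring situations. Walker's theorem on total Betti numbers of modules [Wa] gives (1.1) when the orbit space is formal. In characteristic two, VandeBogert [Va] recently proved the corresponding rank bound for all finite free complexes, and with it Carlsson's conjecture for $(\mathbb Z/2)^r$. In characteristic zero, however, that rank bound is false. Iyengar and Walker [IW] showed that the mapping cone of a Lefschetz element has finite length homology and rank less than $2^r$. They asked whether some exponential bound survives.

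When the cohomology carries weights, one can also use the weighted Euler characteristic

$$P(t)=\sum_{i,w}(-1)^i\dim H^i(X)_w\;t^w .$$

This polynomial is divisible by $(1-t^2)^r$, and the absolute values of its coefficients sum to at most $N$. Arguments of this type go back to Deninger–Singhof [DS] and Avramov–Buchweitz [AB]. Suppose the positive weights of $X$ fill the same range as for a product of $r$ equal spheres. Then the linear relations expressing the zero at $t=1$ force only $\log N\gtrsim\sqrt r$, and they can give no more (Proposition 5.2).

Does a torus action constrain $P$ beyond this divisibility? We show that it does, and that the extra constraint raises the exponent from $1/2$ to $2/3$.

*(1) Lower bounds for actions with weights*

We treat two kinds of *actions with weights*, defined in Section 2.3. The first are algebraic actions of $(\mathbb C^*)^r$ with finite stabilizers on smooth connected varieties. The second are almost free actions whose Borel construction has a Sullivan model graded by non-negative weights. Write $S=H^*(BT;\mathbb Q)=\mathbb Q[x_1,\dots,x_r]$, where each $x_i$ has weight $2$.

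**Theorem 1.1.** *Consider an action with weights on $X$, and suppose that all weights in $H^{\rm odd}(X)$ are at least $g>0$.*

*(a) If all weights in $H^*(X)$ are at most $2n$, with $n$ an integer, then*
$$N\ \geq\ \frac12\exp\Big(\frac r4\Big(\frac gn\Big)^{1/3}\Big).$$

*(b) Let $K\geq1$. Suppose a homogeneous system of parameters of $S$, of polynomial degrees $\nu_1,\dots,\nu_r$ with $(\nu_1\cdots\nu_r)^{1/r}\leq Kg$, maps to zero in $H_T^*(X)$. Then*
$$N\ \geq\ \frac12\exp\Big(\frac25\Big(\frac{r^2}K\Big)^{1/3}\Big).$$

For a smooth variety one may take $n=\dim_{\mathbb C}X$ and let $g$ be the first odd degree with non-zero cohomology. The variety $(\mathbb C^m\setminus 0)^r$ has $n=mr$ and $g=2m-1$, and the classes $x_i^m$ vanish on its quotient. For any action with comparable parameters, both parts give $\log N\gtrsim r^{2/3}$, uniformly in $m$. No formality or purity is assumed, and part (b) does not restrict the dimension.

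Theorem 1.1 is a partial result towards (1.1). It requires weights, and it weakens when $X$ has odd cohomology in degrees far below those in which the characteristic classes die.

*(2) Cyclic powers*

The new constraint comes from the diagonal action of $T$ on $X^k$ and the cyclic permutation of the factors. We prove in Section 3 that

$$|P(e^{-iy})|\ \leq\ N^{k-1}\,\dim H_T^*(X)\,\Big(\frac{2|y|}{k}\Big)^r\qquad(k\geq1,\ y\in\mathbb R). \tag{1.2}$$

For $k=2$ this is a graded form of the inequality at the heart of Walker's proof [Wa]. Cyclic permutations of any length realize the higher Adams operations, as in Atiyah [At] and Brown–Miller–Thompson–Walker [BMTW].

We take $k$ as large as $r/\log N$. Then (1.2) makes $P$ exponentially small on an arc about $k$ times longer than the one obtained from $k=1$. A polynomial with an isolated constant term cannot be so small on so long an arc unless its coefficients are large. We make this precise by a subharmonic estimate of the kind used by Borwein, Erdélyi and Kós [BEK].

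*(3) Graded free complexes*

Part (a) uses no multiplicative structure, so it also bears on the question of Iyengar and Walker.

**Theorem 1.2.** *Let $F$ be a bounded minimal complex of finitely generated graded free modules over a standard graded polynomial ring in $r$ variables over a field of characteristic zero. Assume that $H(F)$ has finite length and that all generators of $F$ have degree in $[0,n]$. Assume also that some generator in even homological position has degree $0$, and that all generators in odd position have degree at least $\gamma>0$. Then*
$$\operatorname{rank}F\ \geq\ \frac12\exp\Big(\frac r4\Big(\frac{2\gamma}n\Big)^{1/3}\Big).$$

## 2. Preliminaries

We first record two properties of iterated Gysin sequences. We then describe the algebraic and geometric settings in which these sequences arise. All vector spaces are over a field of characteristic zero, which is $\mathbb Q$ in the topological statements.

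### 2.1 Gysin towers

A *weighted space* is a $\mathbb Z/2$-graded vector space with a compatible decomposition $H=\bigoplus_{w\geq0}H_w$ indexed by integers. Suppose $H$ is finite-dimensional and $\tau$ is an endomorphism preserving parity and weight. We put

$$\chi(H,\tau;t)=\sum_w\big(\operatorname{tr}(\tau|H_w^{\rm ev})-\operatorname{tr}(\tau|H_w^{\rm odd})\big)\,t^w .$$

**Definition 2.1.** A *Gysin tower* consists of finite-dimensional weighted spaces $H^{(0)},\dots,H^{(r)}$ and, for all $1\leq j\leq r$ and all $w$, exact sequences

$$\cdots\to H^{(j)}_{w-2}\to H^{(j)}_w\to H^{(j-1)}_w\xrightarrow{\ \delta\ }H^{(j)}_{w-2}\to H^{(j)}_w\to\cdots \tag{2.1}$$

in which $\delta$ reverses parity and the other two maps preserve it.

**Lemma 2.2.** *Let $H^{(0)},\dots,H^{(r)}$ be a Gysin tower.*

*(i) If $\tau$ acts on each $H^{(j)}$, preserving parity and weight and commuting with (2.1), then*
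$$\chi(H^{(0)},\tau;t)=(1-t^2)^r\,\chi(H^{(r)},\tau;t).$$

*(ii) If all weights of $H^{(0)}$ are at most $2n$, then $\dim H^{(r)}\leq\binom nr\dim H^{(0)}$.*

*Proof.* Additivity of traces in (2.1) gives $\chi(H^{(j-1)},\tau;t)=(1-t^2)\chi(H^{(j)},\tau;t)$. This proves (i).

For (ii), let $w$ be the highest weight of $H^{(j)}$. Since $H^{(j)}_{w+2}=0$, the map $\delta:H^{(j-1)}_{w+2}\to H^{(j)}_w$ is onto. So the highest weight rises by at least two at each step down the tower, and the weights of $H^{(r)}$ are at most $2(n-r)$.

Exactness also gives $\dim H^{(j)}_w\leq\dim H^{(j)}_{w-2}+\dim H^{(j-1)}_w$. Hence, coefficient by coefficient,
$$\sum_w\dim H^{(r)}_w\,t^w\ \leq\ (1-t^2)^{-r}\sum_w\dim H^{(0)}_w\,t^w .$$
Now sum the coefficients up to weight $2(n-r)$. There are $\binom nr$ monomials of degree at most $n-r$ in $r$ variables, so (ii) follows. ∎

### 2.2 Weighted complexes

Let $S$ be the polynomial ring on even variables $x_1,\dots,x_r$ of weight $2$.

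**Definition 2.3.** A *weighted complex* is a free module $F=S\otimes E$, where $E$ is a weighted space, together with an odd $S$-linear differential $d$ that preserves weights. Let $\bar d$ be the induced differential on $E=F/(x_1,\dots,x_r)F$. We require both $H(F)$ and $H(E,\bar d)$ to be finite-dimensional, and we set
$$N=\dim H(E,\bar d),\qquad h=\dim H(F),\qquad P(t)=\chi\big(H(E,\bar d),\mathrm{id};t\big).$$

Put $F_j=F/(x_{j+1},\dots,x_r)F$. The short exact sequences
$$0\to F_j\xrightarrow{\ x_j\ }F_j\to F_{j-1}\to0$$
make the spaces $H^{(j)}=H(F_j)$ into a Gysin tower, with $H^{(0)}=H(E,\bar d)$ and $H^{(r)}=H(F)$.

### 2.3 Torus actions with weights

Let $X$ be a connected $T$-space with finite-dimensional rational cohomology. The Borel fibration $X\to X_T\to BT$ has a relative Sullivan model $(S\otimes\Lambda V,D)$. Its cohomology is $H_T^*(X)$, and the cohomology of $(\Lambda V,\bar D)$ is $H^*(X)$; see [FOT].

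**Definition 2.4.** An *action with weights* is one of the following.

- **Type I.** An almost free action of $T$ on a connected finite $T$-CW complex, together with a relative Sullivan model that has the following structure. The space $V$ has an additional grading by non-negative integers, each $x_i$ has weight $2$, and $D$ preserves total weight.
- **Type II.** An algebraic action of $(\mathbb C^*)^r\supset T$, with finite stabilizers, on a smooth connected complex variety.

In both cases we write $N=\dim H^*(X)$ and $h=\dim H_T^*(X)$.

A model of Type I is a weighted complex, with parity given by cohomological degree.

For Type II, the weights are those of $\operatorname{Gr}^WH^*(X)$. We use the following facts from Deligne's theory [De].

- The cohomology of a complex variety has a functorial mixed Hodge structure, compatible with the Künneth isomorphism, and the functor $\operatorname{Gr}^W$ is exact.
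- For a smooth variety of dimension $n$, the weights of $H^i$ lie in $[i,2n]$.
- The Gysin sequence of a principal $\mathbb C^*$-bundle over a smooth variety is a sequence of mixed Hodge structures, in which the Euler class raises weights by $2$.

**Lemma 2.5.** *An action of Type II on $Z$ determines a Gysin tower with $H^{(0)}=\operatorname{Gr}^WH^*(Z)$ and $H^{(r)}=\operatorname{Gr}^WH_T^*(Z)$. Equivariant algebraic automorphisms of $Z$ act on this tower.*

*Proof.* Let $G_j\subset(\mathbb C^*)^r$ and $T_j\subset T$ be the products of the first $j$ factors. Put
$$U_m=(\mathbb C^m\setminus0)^r,\qquad Z_{j,m}=(Z\times U_m)/G_j .$$
This is a smooth variety, since it is a Zariski locally trivial bundle with fibre $Z$ over $U_m/G_j$.

For $m$ large compared with $i$, we have $H^i(Z_{j,m})=H^i_{T_j}(Z)$. The inclusions $U_m\subset U_{m+1}$ show that the resulting mixed Hodge structure does not depend on $m$. Each map $Z_{j-1,m}\to Z_{j,m}$ is a principal $\mathbb C^*$-bundle. Applying $\operatorname{Gr}^W$ to its Gysin sequence gives (2.1), naturally in $Z$.

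It remains to check finite-dimensionality. Each $H^i_{T_j}(Z)$ is finite-dimensional. Since $T_j$ acts almost freely on the manifold $Z$, this group equals $H^i(Z/T_j)$, which vanishes for $i>\dim_{\mathbb R}Z$. ∎

For both types, $P(t)$ denotes the weighted Euler characteristic of $H^*(X)$. The class $1\in H^0(X)$ is even and has weight zero.

## 3. Cyclic powers

We now prove (1.2). We start with the trace of a cyclic permutation.

**Lemma 3.1.** *Let $H$ be a finite-dimensional weighted space, and let $\tau$ permute the factors of $H^{\otimes k}$ cyclically, with Koszul signs. Then*
$$\chi(H^{\otimes k},\tau;t)=\chi(H,\mathrm{id};t^k).$$

*Proof.* Choose a homogeneous basis of $H$. Only the tensors $v^{\otimes k}$, with $v$ a basis vector, contribute to the trace. If $v$ has weight $w$ and parity $|v|$, then $v^{\otimes k}$ has weight $kw$ and parity $k|v|$, and $\tau$ multiplies it by $(-1)^{(k-1)|v|}$. Its contribution is therefore $(-1)^{|v|}t^{kw}$. ∎

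**Proposition 3.2.** *For a weighted complex or an action with weights, and for all integers $k\geq1$ and real $y$,*
$$|P(e^{-iy})|\ \leq\ N^{k-1}h\,\Big(\frac{2|y|}k\Big)^r. \tag{3.1}$$

*Proof.* Let $H$ denote $H(E,\bar d)$ or $\operatorname{Gr}^WH^*(X)$, according to the case. We construct a Gysin tower with an action of an operator $\tau$ satisfying $\tau^k=1$, such that
$$H^{(0)}=H^{\otimes k}\ \text{ with the cyclic action},\qquad \dim H^{(r)}\leq N^{k-1}h. \tag{3.2}$$

*Case (i): weighted complexes, including actions of Type I.* Consider the $k$-th tensor power of $F$ over $S$,
$$F^{\otimes k}=S\otimes E^{\otimes k}=F\otimes E^{\otimes(k-1)}.$$
The operator $d-\bar d$ strictly lowers the weight of the $E$-factor. So the subspaces $F\otimes(E^{\otimes(k-1)})_{\leq p}$ are subcomplexes. They vanish for $p<0$ and exhaust $F^{\otimes k}$.

The $p$-th quotient has homology $H(F)\otimes(H^{\otimes(k-1)})_p$. Hence each of these subcomplexes has homology of dimension at most $N^{k-1}h$, and so does their union. Thus $F^{\otimes k}$ is a weighted complex. The signed cyclic permutation is $S$-linear and commutes with the differential, so the associated tower satisfies (3.2).

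*Case (ii): actions of Type II.* The diagonal action on $Z=X^k$ is again of Type II, and it commutes with the cyclic permutation. Take the tower of Lemma 2.5.

Projection to the first factor gives a fibration
$$X^{k-1}\to(X^k)_T\to X_T .$$
It is pulled back from the simply connected space $BT$, so it has trivial monodromy. The Serre spectral sequence then gives $\dim H_T^*(X^k)\leq N^{k-1}h$. This is (3.2).

In both cases, Lemmas 2.2(i) and 3.1 yield
$$P(t^k)=(1-t^2)^r\,\chi(H^{(r)},\tau;t).$$
The eigenvalues of $\tau$ are $k$-th roots of unity, so we may read this identity over $\mathbb C$. For $|t|=1$, the last factor has absolute value at most $\dim H^{(r)}$. Set $t=e^{-iy/k}$ and use $|1-t^2|\leq2|y|/k$. ∎

## 4. Lower bounds

### 4.1 An estimate of harmonic measure

We first convert (3.1) into a bound in terms of the ratio $h/N$.

**Theorem 4.1.** *Consider a weighted complex or an action with weights, and let $H$ be as in the proof of Proposition 3.2. Suppose that $H$ contains a non-zero even element of weight $0$, and that all weights in $H^{\rm odd}$ are at least $g>0$. If $h\leq N\mu^r$ with $\mu>0$, then*
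$$\log(2N)\ \geq\ \min\Big\{\frac r2,\ \Big(\frac{r^2g}{6e\mu}\Big)^{1/3}\Big\}.$$

*Proof.* Put $M=\log(2N)$, and assume $M<r/2$. The entire function $\varphi(z)=P(e^{-z})$ satisfies $|\varphi|\leq N$ on the half-plane $\operatorname{Re}z\geq0$. We compare its values on the boundary with its value at one interior point.

*(1) The boundary.* Let $k=\lfloor r/M\rfloor$. Since $r/M>2$, we have
$$k\geq\frac{2r}{3M},\qquad N^k\leq e^r .$$
Set $b=k/(2e\mu)$. By (3.1),
$$|\varphi(iy)|\leq N^k\Big(\frac{2\mu|y|}k\Big)^r\leq\Big(\frac{|y|}b\Big)^r .$$
Together with $|\varphi|\leq N$ and $N\geq1$, this gives, for all real $y\neq0$,
$$\log|\varphi(iy)|\ \leq\ \log N-r\log^+\frac b{|y|}. \tag{4.1}$$

*(2) The interior point.* Let $s=M/g$. The even classes contribute at least $1$ to $\varphi(s)$. The odd classes contribute at most $Ne^{-gs}=\frac12$ in absolute value. Hence
$$\varphi(s)\geq\tfrac12. \tag{4.2}$$

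*(3) Comparison.* A bounded holomorphic function on the half-plane satisfies the Poisson inequality [Ga, Ch. II]:
$$\log|\varphi(s)|\leq\frac1\pi\int_{\mathbb R}\frac s{s^2+y^2}\,\log|\varphi(iy)|\,dy .$$
Insert (4.1) and (4.2), and integrate by parts. This gives
$$M\ \geq\ \frac{2r}\pi\int_0^b\frac s{s^2+y^2}\log\frac by\,dy\ =\ \frac{2r}\pi\int_0^{b/s}\frac{\arctan u}u\,du\ \geq\ \frac r2\min\Big\{1,\frac bs\Big\}.$$
The last step uses $\arctan u\geq\pi u/4$ on $[0,1]$.

Since $M<r/2$, the minimum equals $b/s=bg/M$. Therefore
$$M^2\ \geq\ \frac{rbg}2\ =\ \frac{rkg}{4e\mu}\ \geq\ \frac{r^2g}{6e\mu M},$$
which is the required inequality. ∎

### 4.2 The size of equivariant cohomology

Lemma 2.2(ii) bounds $h/N$ in terms of the highest weight. The product structure gives a second bound.

**Lemma 4.2.** *Consider an action with weights on $X$. If a homogeneous system of parameters $f_1,\dots,f_r$ of $S$, of polynomial degrees $\nu_1,\dots,\nu_r$, maps to zero in $H_T^*(X)$, then*
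$$2^rh\ \leq\ N\,\nu_1\cdots\nu_r .$$

*Proof.* Let $A=(S\otimes\Lambda V,D)$ be a relative Sullivan model; weights play no role here. Adjoin odd generators to form
$$B=A\otimes\Lambda(y_1,\dots,y_r),\qquad Dy_i=f_i .$$
By hypothesis, $f_i=Da_i$ for odd elements $a_i\in A$. Replacing $y_i$ by the cocycle $y_i-a_i$ shows that $\dim H(B)=2^rh$.

On the other hand, $B$ is the tensor product over $S$ of $A$ with the Koszul complex of the regular sequence $f_1,\dots,f_r$. Since $A$ is semifree over $S$, the complex $B$ is quasi-isomorphic to $A\otimes_SS/(f_1,\dots,f_r)$. A graded composition series of $S/(f_1,\dots,f_r)$ has length $\nu_1\cdots\nu_r$. It filters this complex by shifted copies of $(\Lambda V,\bar D)$. Hence $\dim H(B)\leq N\nu_1\cdots\nu_r$. ∎

### 4.3 Proofs of the main theorems

*Proof of Theorem 1.1.* For (a), Lemma 2.2(ii) gives
$$h\leq N\binom nr\leq N\Big(\frac{en}r\Big)^r .$$
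Apply Theorem 4.1 with $\mu=en/r$. Since $6e^2<64$, the second term of the minimum is at least $\frac r4(g/n)^{1/3}$.

By Lemma 2.2(i) we have $P(1)=0$. So $H^{\rm odd}(X)\neq0$, and thus $g\leq2n$. It follows that the first term, $r/2$, is also at least $\frac r4(g/n)^{1/3}$.

For (b), Lemma 4.2 lets us take $\mu=Kg/2$. Theorem 4.1 then gives
$$\log(2N)\geq\min\Big\{\frac r2,\Big(\frac{r^2}{3eK}\Big)^{1/3}\Big\}\geq\frac25\Big(\frac{r^2}K\Big)^{1/3},$$
because $K\geq1$ and $3e<(5/2)^3$. ∎

*Proof of Theorem 1.2.* Take the weight to be twice the internal degree, and the parity to be that of the homological position. Then $F$ is a weighted complex. Minimality means $\bar d=0$, so $N=\operatorname{rank}F$. The proof of Theorem 1.1(a) now applies with $g=2\gamma$. ∎

## 5. Examples and limits of the method

### 5.1 Complements of invariant subvarieties

The hypotheses are easy to verify for open subsets of a representation.

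**Corollary 5.1.** *Let $(\mathbb C^*)^r$ act linearly on $\mathbb C^n$. Let $Z$ be a closed invariant algebraic subset of codimension at least $c\geq1$ that contains every point with infinite stabilizer. Then*
$$\dim H^*(\mathbb C^n\setminus Z;\mathbb Q)\ \geq\ \frac12\exp\Big(\frac r4\Big(\frac cn\Big)^{1/3}\Big).$$

*Proof.* The complement is smooth and connected, and it has no cohomology in degrees $0<i<2c-1$. Its odd cohomology therefore has weights at least $2c-1\geq c$. Apply Theorem 1.1(a). ∎

For instance, let $Y\subset(\mathbb P^{m-1})^r$ be any closed algebraic subset of codimension at least $\varepsilon m$, where $0<\varepsilon\leq1$. Let $X$ be the preimage of its complement in $(\mathbb C^m\setminus0)^r$. Then
$$\dim H^*(X;\mathbb Q)\geq\tfrac12\exp\big(\tfrac14\varepsilon^{1/3}r^{2/3}\big),$$
whatever the value of $m$ and whatever the degree and singularities of $Y$.

### 5.2 What divisibility alone gives

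Suppose $X$ has one class of weight zero and all its other weights lie in $[g,2n]$. The zero of order $r$ at $t=1$ says that the signed count of weights annihilates every polynomial of degree less than $r$. The following classical computation shows how much these linear relations imply. Here $C_m$ denotes the Chebyshev polynomial of the first kind.

**Proposition 5.2.** *Let $r\geq2$ and $0<g<2n$. Consider finite families of real numbers $a_i$ and points $w_i\in[g,2n]$ such that $q(0)+\sum_ia_iq(w_i)=0$ for every polynomial $q$ of degree less than $r$. The minimum of $\sum_i|a_i|$ over all such families is*
$$C_{r-1}\Big(\frac{2n+g}{2n-g}\Big)=\cosh\Big(2(r-1)\operatorname{artanh}\sqrt{g/2n}\Big).$$

*Proof.* Let $q(w)=C_{r-1}\big((2n+g-2w)/(2n-g)\big)$. Since $|q|\leq1$ on $[g,2n]$, we have $\sum|a_i|\geq q(0)$.

For equality, take the $w_i$ to be the $r$ points of $[g,2n]$ where $|q|=1$. Let $\ell_i$ be their Lagrange polynomials, and put $a_i=-\ell_i(0)$. The numbers $\ell_i(0)$ and $q(w_i)$ both alternate in sign, and both are positive at the node $g$. Thus $\sum|a_i|=\sum\ell_i(0)q(w_i)=q(0)$. ∎

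For small $g/n$, these relations therefore give $\log N$ of order $r(g/n)^{1/2}$, whereas Theorem 1.1 gives order $r(g/n)^{1/3}$. When $n$ is comparable to $gr$, the two orders are $r^{1/2}$ and $r^{2/3}$.

### 5.3 The Lefschetz cone

For even $r\geq8$, the complex of Iyengar and Walker [IW] is the minimal model of the cone of a symplectic class in $\operatorname{Ext}^2_S(\mathbb Q,\mathbb Q)$. It has rank
$$\binom{r+2}{r/2+1}<2^r .$$
After a shift, it satisfies the hypotheses of Theorem 1.2 with $\gamma=1$ and $n=r+2$. So the conclusion of that theorem cannot be replaced by $2^r$. A proof of (1.1), even for the actions treated here, would have to use more than the structure of a weighted complex.
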